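\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bw}{\boldsymbol{\omega}}

\title{The Schwarzschild metric from Newtonian gravitational collapse
without assuming spherical symmetry or staticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is known that a static, spherically symmetric metric is fixed by matching
it to a ball of Newtonian dust, with no use of Einstein's equations. We show
that staticity and spherical symmetry themselves follow from the matching.
Let a homogeneous dust body of any shape be joined to any smooth stationary
exterior. Then the body is a round ball. If it starts from rest, at a finite
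size or at infinity, the region swept by its surface is static and
spherically symmetric, and is Schwarzschild up to a solid angle deficit. For
an analytic exterior, asymptotic flatness removes the deficit and identifies
the Newtonian integration constant with the spatial curvature. No field
equation, energy condition or weak field approximation is used. The result is
sharp: for unbound dust we construct analytic, asymptotically flat, stationary
exteriors that are not Schwarzschild. The method covers a cosmological
constant and modified expansion laws. It also removes axial symmetry from the
uniqueness theorem for the Oppenheimer--Snyder and Einstein--Straus models.
\end{abstract}

\section{Introduction}

How much of the Schwarzschild geometry can be obtained without Einstein's
equations? The equivalence principle and the Newtonian limit do not suffice
\cite{Gruber}, so some other input is needed. Kassner \cite{Kassner} uses a
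postulate about small balls of test dust. Guendelman, Banik, Granit, Ygael and
Rohrhofer \cite{G1} (see also \cite{G2}) use a massive ball that is released
from rest and obeys Newtonian cosmology. Outside it they assume
\begin{equation}\label{ansatz}
ds^2=-B(\bar r)\,d\bar t^{\,2}+A(\bar r)\,d\bar r^2+\bar r^2d\Omega^2 ,
\end{equation}
with $B=1-2GM/\bar r$ taken from the weak field limit. Matching and asymptotic
flatness give them $A=1/B$, and the equality of the Newtonian integration
constant $k$ with the spatial curvature $\kappa$ of the interior. In fact $B$
need not be assumed: Lue, Scoccimarro and Starkman \cite{Lue} had obtained
both $A$ and $B$ from the motion of the surface, for any expansion law. That
method is now widely used \cite{LMYZ,KLLS,Sadeghi}, with (\ref{ansatz}) as its
starting point.

The ansatz (\ref{ansatz}) has been weakened in work on the Einstein--Straus
\cite{ES} and Oppenheimer--Snyder \cite{OS} models. Mars \cite{Mars} dropped
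spherical symmetry but kept staticity. He showed that a static region joined
to a Friedmann--Lema\^itre--Robertson--Walker (FLRW) spacetime is bounded by a
round sphere at each instant. Nolan and Vera \cite{NV} showed that a
stationary region must be static, provided that it is axially symmetric, that
the matching preserves this symmetry, and that the two symmetries act
orthogonally transitively. The review \cite{MMV} poses the problem for general
stationary regions. We know of no result that dispenses with both staticity
and axial symmetry.

Here we solve that problem for a body whose surface moves with its matter, as
in \cite{G1}. We make three assumptions.
\begin{itemize}
\item[(A1)] For $t$ in an interval $I$, the interior metric is
\begin{equation}\label{flrw}
ds^2=-dt^2+R^2(t)\,d\sigma^2 ,
\end{equation}
where $d\sigma^2$ is the simply connected space of constant curvature
$\kappa$, of any sign. The dust is comoving. It lies on one side of a smooth,
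closed, connected surface $S$ of arbitrary shape.
\item[(A2)] The exterior is a spacetime with boundary $\Sigma=I\times S$. Its
metric $g$ is $C^\infty$ up to $\Sigma$, including any endpoint that belongs
to $I$. Both sides induce the same metric and the same extrinsic curvature on
$\Sigma$.
\item[(A3)] The exterior has a Killing field $\xi$ that is timelike on the
surface of the body at one instant at least.
\end{itemize}
Assumption (A2) is the usual condition that the curvature contain no delta
function on $\Sigma$ \cite{Israel}. It involves no dynamics. Assumption (A3)
allows rotation, ergoregions and horizons.

We first show that $S$ is round, and then list all the exteriors compatible
with (A1)--(A3). They can depart from spherical symmetry through two constant
vectors. The main step is to show that smoothness alone makes both vectors
vanish when the body starts from rest. We then obtain $\kappa=k$, and show
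that uniqueness fails for unbound dust. The speed of light is $1$ throughout.

\section{Newtonian Cosmology}

Homogeneous Newtonian dust of density $\rho=\rho_0/R^3>0$ obeys \cite{MM}
\begin{equation}\label{newton}
\ddot R=-\frac{4\pi G}{3}\rho R,\qquad
\dot R^2=\frac{8\pi G\rho_0}{3R}-k .
\end{equation}
The dust is bound for $k>0$, marginally bound for $k=0$ and unbound for $k<0$.
No relation between $k$ and $\kappa$ is assumed.

It costs nothing to allow any smooth law of the form
\begin{equation}\label{law}
\ddot R=-\mu(R)\,R,\qquad \nu:=-R\,\frac{d\mu}{dR},
\end{equation}
provided $\nu\dot R$ does not vanish identically on $I$. For Newtonian dust,
$\nu=3\mu=4\pi G\rho$. Differentiating (\ref{law}) gives
\begin{equation}\label{third}
\dddot R=(\nu-\mu)\dot R,\qquad
\frac{d}{dt}\big(R\ddot R-\dot R^2\big)=\nu R\dot R .
\end{equation}
If $\dot R=0$ at some instant then $\mu\neq0$ there, since otherwise $R$ would
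be constant. So the zeros of $\dot R$ are simple.

We shall need the Riemann tensor $\Rm$ of (\ref{flrw}). Let $u=\partial_t$,
and let the $X_i$ be orthogonal to $u$. Then
\begin{equation}\label{riem}
\begin{gathered}
\Rm(u,X_1,u,X_2)=\mu\,X_1\!\cdot\! X_2,\qquad \Rm(u,X_1,X_2,X_3)=0,\\
\Rm(X_1,X_2,X_3,X_4)=\frac{\dot R^2+\kappa}{R^2}
\big[(X_1\!\cdot\! X_3)(X_2\!\cdot\! X_4)
-(X_1\!\cdot\! X_4)(X_2\!\cdot\! X_3)\big].
\end{gathered}
\end{equation}

\section{Finding the shape of the body}\label{sec:shape}

Let $n$ be the unit normal to $\Sigma$ pointing out of the dust. Let $\gamma$
and $b$ be the first and second fundamental forms of $S$ in $d\sigma^2$; they
do not depend on $t$. The metric and extrinsic curvature of $\Sigma$ are
\begin{equation}
h=-dt^2+R^2\gamma,\qquad K=R\,b .
\end{equation}
Along $\Sigma$ we decompose the exterior Killing field as
\begin{equation}
\xi=V+Nn,\qquad V=Tu+Y,
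\end{equation}
with $Y$ tangent to $S$. The tangential part of Killing's equation is
\begin{equation}\label{kid1}
\Lie_Vh+2NK=0 .
\end{equation}
With indices $A,B$ on $S$, its $tt$, $tA$ and $AB$ components are
\begin{gather}
\dot T=0,\qquad R^2\dot Y=\mathrm{grad}_\gamma T,\label{k12}\\
\frac{\dot R}{R}\,T\gamma+\frac12\Lie_Y\gamma+\frac NR\,b=0 .\label{k3}
\end{gather}
By (A3), $T=-g(\xi,u)$ has no zero at one instant. Since $\dot T=0$ it has
none at all, and we choose the sign of $\xi$ so that $T>0$.

Apply the operator $R^2\partial_t$ twice to (\ref{k3}). By (\ref{k12}) this
removes the term containing $Y$. By (\ref{third}) what remains is
\begin{equation}
\nu R^3\dot R\,T\,\gamma+\Big[(R^2\partial_t)^2\frac NR\Big]\,b=0 .
\end{equation}
At an instant with $\nu\dot R\neq0$ the first term vanishes nowhere on $S$.
Hence $b=\beta\gamma$ for a function $\beta$ without zeros. The Codazzi
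equation makes $\beta$ constant, and a closed, connected, totally umbilic
surface in a simply connected space of constant curvature is a geodesic
sphere. Thus \emph{the surface of the body is a round sphere.}

Write $\gamma=r_b^2\,\Omega$, where $\Omega$ is the metric of the unit sphere,
and let $a(t)=r_bR(t)$ be the area radius of the surface. Then
\begin{equation}\label{data}
h=-dt^2+a^2\Omega,\qquad K=Wa\,\Omega,\qquad W:=\beta r_b\neq0 .
\end{equation}
The Gauss equation gives $W^2=1-\kappa r_b^2$. For Newtonian dust,
(\ref{newton}) becomes
\begin{equation}\label{fall}
\ddot a=-\frac{GM}{a^2},\qquad \dot a^2=\frac{2GM}{a}-kr_b^2,\qquad
M:=\frac{4\pi}{3}\rho_0r_b^3 .
\end{equation}

\section{Finding the stationary exteriors}\label{sec:ext}

\textbf{The Killing field on the surface.}
Label the points of $S$ by unit vectors $\bx\in\mathbb R^3$, and let $\nabla$
be the derivative on the unit sphere. By (\ref{k3}), $Y$ is a conformal
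Killing field of the sphere at each instant. Every such field has the form
\begin{equation}\label{Y}
Y=\bw\times\bx+\nabla\psi,\qquad \psi=\bc\cdot\bx ,
\end{equation}
and satisfies $\Lie_Y\Omega=2\nabla\nabla\psi=-2\psi\,\Omega$. The vectors
$\bw$ and $\bc$ may depend on $t$. Equation (\ref{k12}) now reads
$a^2\dot Y=\nabla T$. A nonzero rotation field is not a gradient, so $\bw$ is
constant, and
\begin{equation}\label{T}
T=E+q,\qquad q=\bp\cdot\bx,\qquad a^2\dot\bc=\bp ,
\end{equation}
where $E$ and $\bp$ are constant and $E>|\bp|$. Finally (\ref{k3}) gives
\begin{equation}\label{N}
WN=a\psi-\dot a\,T .
\end{equation}
This is the general solution of (\ref{kid1}). It contains ten constants: $E$,
$\bw$, $\bp$ and the initial value of $\bc$.

\medskip\noindent
\textbf{The curvature just outside the surface.}
By the Gauss and Codazzi equations, the components of $\Rm$ on $\Sigma$ with
at most one index along $n$ are determined by $h$ and $K$. So they are given
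by (\ref{riem}) on the exterior side too. The remaining exterior components
are
\[
Q_{ij}=\Rm(n,\partial_i,n,\partial_j),\qquad i,j\in\{t,A\}.
\]
An isometry preserves extrinsic curvature. The standard formula for the
variation of $K$ under the displacement $V+Nn$ therefore gives
\begin{equation}\label{kid2}
NQ_{ij}=(\Lie_VK)_{ij}-D_iD_jN+NK_{il}K^l{}_j ,
\end{equation}
where $D$ is the connection of $h$. Equations (\ref{kid1}) and (\ref{kid2})
are the Killing initial data equations \cite{Moncrief,BC}, written for a
timelike hypersurface and with no field equation imposed.

From (\ref{data}) and (\ref{Y})--(\ref{N}), using $\ddot a=-\mu a$ and
$\dddot a=(\nu-\mu)\dot a$, we find
\begin{align*}
(\Lie_VK)_{tt}&=0, &
WD_tD_tN&=-\mu a\psi-(\nu-\mu)\dot aT,\\
(\Lie_VK)_{tA}&=\frac Wa\,\partial_Aq, &
WD_tD_AN&=\frac{1+\dot a^2+\mu a^2}{a}\,\partial_Aq,\\
(\Lie_VK)_{AB}&=W(\dot aT-2a\psi)\Omega_{AB}, &
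WD_AD_BN&=-\big[a(1+\dot a^2)\psi+\mu a^2\dot aT\big]\Omega_{AB}.
\end{align*}
Here we used $D_tD_AN=a\,\partial_t(\partial_AN/a)$ and
$D_AD_BN=\nabla_A\nabla_BN-a\dot a\dot N\Omega_{AB}$. The last term of
(\ref{kid2}) is $NW^2\Omega$. Define
\begin{equation}\label{Delta}
\Delta:=W^2-1-\dot a^2-\mu a^2,\qquad\text{so that}\qquad
\dot\Delta=\nu a\dot a .
\end{equation}
Eliminating $\dot aT$ by means of (\ref{N}), the three parts of (\ref{kid2})
become
\begin{align}
WN\,(Q_{tt}+\nu-\mu)&=\nu a\psi,\label{Qtt}\\
WN\,Q_{tA}&=\frac{\Delta}{a}\,\partial_Aq,\label{QtA}\\
WN\,(Q_{AB}+\mu h_{AB})&=-\Delta\,a\psi\,\Omega_{AB}.\label{QAB}
\end{align}
Let $\Pi_{ij}$ be the pullback to $\Sigma$ of the exterior Ricci tensor.
Adding to $Q_{ij}$ the trace of the tangential components of (\ref{riem})
gives
\begin{equation}\label{Pi}
\Pi_{tt}=Q_{tt}+2\mu,\quad \Pi_{tA}=Q_{tA},\quad
\Pi_{AB}=Q_{AB}-\Big(2\mu+\frac{\Delta}{a^2}\Big)h_{AB}.
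\end{equation}
In the same way $\Ric(n,\partial_i)=0$.

Suppose that $N=0$ at a point where $\nu\neq0$. Since $Q_{tt}$ is finite,
(\ref{Qtt}) gives $\psi=0$ there, and then (\ref{N}) gives $\dot a=0$. Hence
\begin{equation}\label{trans}
N\neq0\quad\text{on the whole sphere whenever}\quad\nu\dot a\neq0 .
\end{equation}

\medskip\noindent
\textbf{The metric.}
Where $N\neq0$ we can carry the coordinates $(t,\bx)$ off $\Sigma$ along the
orbits of $\xi$, as Mars did in the static case \cite{Mars}. Let $\lambda$ be
the parameter along the orbits, with $\lambda=0$ on $\Sigma$. Since
$\xi=\partial_\lambda$, the metric components keep the values they have on
$\Sigma$:
\begin{equation}\label{dev}
ds^2=-(dt+T\,d\lambda)^2+N^2d\lambda^2+a^2\,|d\bx+Y\,d\lambda|^2 .
\end{equation}
By the \emph{swept region} we mean the set of exterior points reached by
orbits of $\xi$ that start on $\Sigma$ at times with $\dot a\neq0$, each
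followed for as long as it does not meet $\Sigma$ again. These are the places
through which the surface passes.

Conversely, choose constants for which $N$ has no zero. Then (\ref{dev}) is a
smooth Lorentzian metric on $\{N\lambda\ge0\}$ and induces $h$ on $\lambda=0$.
Its extrinsic curvature there satisfies (\ref{kid1}), and so equals $K$. Thus
\emph{for Newtonian dust, the swept region is locally isometric to
(\ref{dev}) with (\ref{Y})--(\ref{N}), and every such metric with $N\neq0$ can
be matched to the dust.}

\section{Finding $g_{00}$ and $g_{\bar r\bar r}$}\label{sec:main}

We now prove that
\begin{equation}\label{nohair}
\bc\equiv0,\qquad\bp=0
\end{equation}
in each of three independent situations. The first is the one studied in
\cite{G1}.

\medskip\noindent
\textbf{1st Case: the body has a moment of rest.}
Suppose that $0\in I$, $\dot a(0)=0$, and $\nu\neq0$ at $t=0$. For Newtonian
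dust the last condition is automatic.

At $t=0$ we have $WN=a\,\bc(0)\cdot\bx$. If $\bc(0)\neq0$, then $N$ takes both
signs on the sphere at $t=0$, and hence also at nearby times. But
$\nu\dot a\neq0$ at those times, which contradicts (\ref{trans}). So
\begin{equation}\label{c0}
\bc(t)=\bp\int_0^t\frac{dt'}{a^2(t')} ,
\end{equation}
and $N$ vanishes on the whole sphere at $t=0$. Now (\ref{QtA}) gives
$\Delta(0)\,\bp=0$. This proves (\ref{nohair}) unless $\Delta(0)=0$.

For Newtonian dust with $R(0)=1$ one has $\Delta(0)=-r_b^2(\kappa+k/2)$. Since
$\kappa$ is still arbitrary, the case $\Delta(0)=0$ must be treated too, and
it needs one more derivative. Suppose that $\Delta(0)=0$ and $\bp\neq0$.
Choose $\bx_0$ orthogonal to $\bp$, so that $q=0$ and $\nabla q\neq0$ at
$\bx_0$. On the worldline $\bx=\bx_0$ we have $\psi=0$ by (\ref{c0}), and
hence $T=E$ and $WN=-E\dot a$. For small $t\neq0$, equations
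(\ref{Qtt})--(\ref{Pi}) give on this worldline
\begin{equation}\label{line}
\Pi_{tt}=3\mu-\nu,\qquad
\Pi_{AB}=-\Big(3\mu+\frac\Delta{a^2}\Big)h_{AB},\qquad
\Pi_{tA}=-\frac{\Delta}{Ea\dot a}\,\partial_Aq .
\end{equation}
By (\ref{Delta}), $\Delta/(a\dot a)=\nu t/2+O(t^2)$. Also
$\dot N(0,\bx_0)\neq0$, so near $(0,\bx_0)$ the function $N$ is $t$ times a
smooth function without zeros. Since $\Delta=O(t^2)$, (\ref{QtA}) shows that
$\Pi_{tA}=0$ at $t=0$ for all $\bx$ near $\bx_0$.

The Ricci tensor is invariant under $\xi$. Because $\Ric(n,\partial_i)=0$, the
pullback of $\Lie_\xi\Ric=0$ to $\Sigma$ reduces to $\Lie_V\Pi=0$ wherever
$N=0$. Its $tA$ component is
\[
T\dot\Pi_{tA}+\Pi_{tt}\,\partial_AT+\Pi_{AB}\dot Y^B
+Y^B\partial_B\Pi_{tA}+\Pi_{tB}\,\partial_AY^B=0 .
\]
At $(0,\bx_0)$ the last two terms vanish. Letting $t\to0$ in (\ref{line}), the
first three give
\begin{equation}
\Big[-\frac\nu2+(3\mu-\nu)-3\mu\Big]\partial_Aq
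=-\frac{3\nu}{2}\,\partial_Aq=0 .
\end{equation}
This is a contradiction, so (\ref{nohair}) holds for every $\kappa$.

\medskip\noindent
\textbf{2nd Case: the body falls from rest at infinity.}
For Newtonian dust, (\ref{fall}) and (\ref{T}) give
$\bc=\bc_0-\dot a\,\bp/GM$ with $\bc_0$ constant. Then
\[
WN=-E\dot a+\Big[a\,\bc_0-\dot a\Big(1+\frac a{GM}\Big)\bp\Big]\cdot\bx ,
\]
and (\ref{trans}) is equivalent to
\begin{equation}\label{ineq}
\Big|\frac{a}{\dot a}\,\bc_0-\Big(1+\frac a{GM}\Big)\bp\Big|<E
\qquad\text{whenever }\dot a\neq0 .
\end{equation}
Suppose that $k=0$ and that $a$ is unbounded on $I$. Then $|a/\dot a|$ grows
like $a^{3/2}$, while the coefficient of $\bp$ grows like $a$. So (\ref{ineq})
forces first $\bc_0=0$ and then $\bp=0$.

\medskip\noindent
\textbf{3rd Case: gravity is not repulsive at the surface.}
Take dust with any $k$, and allow a cosmological constant, so that
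$\mu=(4\pi G\rho-\Lambda)/3$ and $\nu=4\pi G\rho$. Equations (\ref{Qtt}) and
(\ref{Pi}) give, on the exterior side of $\Sigma$,
\begin{equation}\label{ric}
WN\,\big[\Ric(u,u)+\Lambda\big]=4\pi G\rho\,a\;\bc\cdot\bx .
\end{equation}
Suppose that $\Ric(u,u)+\Lambda\ge0$ on the surface during some interval of
time, however short. On a subinterval with $\dot a\neq0$, the left side of
(\ref{ric}) does not change sign, by (\ref{trans}). The right side is odd in
$\bx$. So $\bc=0$ on that subinterval, and (\ref{T}) gives (\ref{nohair}) on
all of $I$.

\medskip\noindent
\textbf{The resulting metric.}
With (\ref{nohair}) we have $T=E$, $Y=\bw\times\bx$ and $N=-E\dot a/W$.
Rotating the sphere about $\bw$ by the angle $|\bw|\lambda$ turns the last
term of (\ref{dev}) into $a^2d\Omega^2$. With $\ell=E\lambda/W$ we get
\begin{equation}\label{reg}
ds^2=-dt^2-2W\,dt\,d\ell-f\,d\ell^2+a^2d\Omega^2,\qquad f:=W^2-\dot a^2 .
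\end{equation}
This form is regular wherever $\dot a\neq0$, including horizons. Where
$f\neq0$, put $\bar r=a(t)$ and $\bar t=\ell+\int W\,dt/f$. Then
\begin{equation}\label{static}
ds^2=-f\,d\bar t^{\,2}+\frac{d\bar r^2}{f}+\bar r^2d\Omega^2 .
\end{equation}
Thus \emph{in each of the three cases the swept region is locally isometric to
the static, spherically symmetric metric (\ref{static}), continued through its
horizons by (\ref{reg}).} The expression for $f$ agrees with the one found in
\cite{Lue} for $\kappa=0$, where the form (\ref{ansatz}) was assumed. For
Newtonian dust, (\ref{fall}) gives
\begin{equation}\label{f}
f=1+\delta-\frac{2GM}{\bar r},\qquad \delta:=(k-\kappa)\,r_b^2 .
\end{equation}

\section{Finding the spatial curvature}\label{sec:kappa}

The metric (\ref{static}), (\ref{f}) is Schwarzschild with a solid angle
deficit or excess, as for a global monopole \cite{BV}. It can be matched to
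the dust whether or not $\delta=0$, so a further condition is needed to fix
$\kappa$. As in \cite{G1}, we use asymptotic flatness. By this we mean that
the exterior contains a region with coordinates $|y^0|<1$, $|\by|>y_*$, in
which the metric is independent of $y^0$, tends to the Minkowski metric as
$|\by|\to\infty$, and has curvature $o(|\by|^{-2})$.

A bound body sweeps only the radii $\bar r<a(0)$, and a smooth metric can be
altered freely beyond them. In \cite{G1} the formula for $A$ is extrapolated
to large radii. To make that step precise, we assume either that the exterior
is connected and real-analytic, or that the asymptotic region lies in the
swept region, as it can in the 2nd Case.

Suppose that $\delta\neq0$. The scalar curvature of (\ref{static}), (\ref{f})
is
\[
\mathrm{Scal}=-f''-\frac{4f'}{\bar r}+\frac{2(1-f)}{\bar r^2}
=-\frac{2\delta}{\bar r^2}.
\]
Define $w=-\mathrm{Scal}/2\delta$ on the whole exterior. In the swept region
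$w=\bar r^{-2}$ and $g^{\alpha\beta}\partial_\alpha w\,\partial_\beta
w=4f/\bar r^6$, so
\begin{equation}\label{w}
\big[g^{\alpha\beta}\partial_\alpha w\,\partial_\beta w-4(1+\delta)w^3\big]^2
=64G^2M^2w^7 .
\end{equation}
Under either assumption, (\ref{w}) holds in the asymptotic region, and $w$
vanishes on no open subset of it. Equation (\ref{w}) implies $w\ge0$. Since
$w$ is independent of $y^0$ and tends to zero, it also implies
$|\partial w/\partial\by|\le Cw^{3/2}$ for large $|\by|$.

Start at a distant point where $w>0$ and move radially outwards. By the last
inequality $w^{-1/2}$ grows at most linearly, so $w\ge C'|\by|^{-2}$ with
$C'>0$. This contradicts the decay of the curvature. Hence $\delta=0$, that
is,
\begin{equation}\label{final}
\kappa=k,\qquad
-g_{00}=\frac1{g_{\bar r\bar r}}=1-\frac{2GM}{\bar r}.
\end{equation}
Thus \emph{the swept region is locally Schwarzschild, and $k$ is the spatial
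curvature.} In the analytic case $\Ric=0$ then holds throughout the exterior.

\section{Finding other exteriors for unbound dust}\label{sec:unbound}

The hypotheses of the 1st and 2nd Cases cannot simply be omitted. On a compact
interval without a moment of rest, (\ref{ineq}) holds for all small $\bc_0$
and $\bp$. For unbound dust, uniqueness fails even when the whole collapse is
used.

Let $\kappa=k<0$, $v=r_b\sqrt{-k}$ and $W=\sqrt{1+v^2}$. Consider the collapse
\[
\dot a=-U,\qquad U=\sqrt{v^2+2GM/a},\qquad 0<a<\infty .
\]
As $a\to\infty$, (\ref{ineq}) requires $\bc_0=-v\bp/GM$, so that
\begin{equation}
\bc=\frac{U-v}{GM}\,\bp=\frac{2\bp}{a(U+v)} .
\end{equation}
The left side of (\ref{ineq}) then equals $|\bp|\,[1+2/(U(U+v))]$, which is
less than $|\bp|(1+v^{-2})$. So $N$ has no zero if
\begin{equation}\label{small}
0<|\bp|<\frac{Ev^2}{1+v^2}.
\end{equation}
With $\bw=0$ and $a$ as a coordinate, (\ref{dev}) becomes
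\begin{equation}\label{hair}
\begin{split}
ds^2={}&-\Big(T\,d\lambda-\frac{da}{U}\Big)^2
+\frac1{W^2}\Big(UT+\frac{2q}{U+v}\Big)^2d\lambda^2\\
&+\Big|\,a\,d\bx+\frac{2\,(\bp-q\bx)}{U+v}\,d\lambda\Big|^2,
\qquad\lambda\ge0 .
\end{split}
\end{equation}
This metric is analytic and Lorentzian for all $a>0$. By
Section~\ref{sec:ext} it matches the ball during the entire collapse.

To see that it is asymptotically flat, first replace $U$ by $v$. The result is
the pullback of the Minkowski metric by the map
\[
(\lambda,a,\bx)\mapsto\Big(-\frac{Wa}{v},\,a\bx\Big)+\lambda\zeta,\qquad
\zeta=\Big(\frac EW,\,\frac{\bp}{v}\Big).
\]
One checks this by resolving the differential of the map along the unit
vectors $(W,-v\bx)$, $(-v,W\bx)$ and the directions tangent to the sphere. By
(\ref{small}), $\zeta$ is timelike and transverse to the cone $\lambda=0$.

Project this cone along $\zeta$ onto the Euclidean space orthogonal to
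$\zeta$, with coordinates $\by$. The projection is a local diffeomorphism into
$\{\by\neq0\}$, homogeneous of degree one in $a$. It induces a covering of the
sphere of directions by $S$, which must be a diffeomorphism. So the inertial
coordinates of the rest frame of $\zeta$ are global coordinates, and each
slice $y^0=\mathrm{const}$ lies in $\lambda>0$ for large $|\by|$. In these
coordinates the coefficients of $d\lambda$, $da$ and $a\,d\bx$ depend only on
$\by/|\by|$. Moreover $U-v$ is a power series in $1/a$ with no constant term.
Hence (\ref{hair}) differs from the Minkowski metric by $O(|\by|^{-1})$, its
curvature is $O(|\by|^{-3})$, and $\xi$ is timelike for large $a$.

On the other hand, (\ref{ric}) with $\Lambda=0$ shows that $\Ric(u,u)$ is
positive on one hemisphere of the surface and negative on the other. Thus
\emph{an unbound ball with $\kappa=k$ has analytic, asymptotically flat,
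stationary exteriors that are not Schwarzschild.}

\section{Finding the exterior for other dynamics}\label{sec:other}

The 1st Case holds for any law (\ref{law}) with $\nu\neq0$ at the moment of
rest. For Newtonian dust with a cosmological constant it gives
\begin{equation}\label{kottler}
f=1+\delta-\frac{2GM}{\bar r}-\frac{\Lambda\bar r^2}{3}.
\end{equation}

The moment of rest may also be a bounce. In loop quantum cosmology, $\kappa=0$
and $\dot R^2/R^2=(8\pi G/3)\rho(1-\rho/\rho_c)$. Then
$\nu=4\pi G\rho(1-8\rho/\rho_c)$, which is nonzero at the bounce
$\rho=\rho_c$, and
\begin{equation}
f=1-\frac{2GM}{\bar r}+\frac{3GM^2}{2\pi\rho_c\,\bar r^4}.
\end{equation}
This metric was derived in \cite{LMYZ} assuming spherical symmetry. We now see
that, in the swept region, it is the only stationary exterior of a bouncing
body of any shape.

Finally, suppose that Einstein's equations do hold. Let a non-static FLRW
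fluid with pressure $P$ and $\rho+P\neq0$ be matched to a region with
$\Ric=\Lambda g$ that satisfies (A2) and (A3). Let the boundary be any
timelike hypersurface whose sections $t=\mathrm{const}$ are closed and
connected. The normal components of the Einstein tensor are continuous, so
\[
(\rho+P)\,g(u,n)\,u+Pn=0 .
\]
Since $u$ and $n$ are linearly independent, $P=0$ and $g(u,n)=0$. So the fluid
is dust and the boundary is comoving, which is (A1). Also
$\Ric(u,u)+\Lambda=0$, so the 3rd Case applies, and Friedmann's equation gives
$\delta=0$. The argument does not depend on which side of $S$ the dust
occupies. Thus \emph{the boundary is a comoving round sphere and the swept
region is locally Schwarzschild--(anti-)de Sitter.} The only possibilities are
the Oppenheimer--Snyder and Einstein--Straus models. For spatially compact
boundaries, this is the vacuum uniqueness theorem of \cite{Mars,NV} with
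neither staticity nor axial symmetry assumed.

\section{Conclusions}

For Newtonian dust satisfying (A1)--(A3) we have proved the following.
\begin{enumerate}
\item The surface of the body is a round sphere, and the swept region has the
metric (\ref{dev}).
\item If the body starts from rest, at a finite size or at infinity, this
metric is static and spherically symmetric, with
\[
-g_{00}=\frac1{g_{\bar r\bar r}}=1+(k-\kappa)r_b^2-\frac{2GM}{\bar r},
\qquad M=\frac{4\pi}3\rho_0r_b^3 .
\]
\item If in addition the exterior is asymptotically flat, under either
assumption of Section~\ref{sec:kappa}, then $\kappa=k$ and the metric is
Schwarzschild.
\item For unbound dust, uniqueness fails even among analytic, asymptotically
flat exteriors. It is restored by the inequality $\Ric(u,u)\ge0$ at the
surface.
\end{enumerate}

Four assumptions of \cite{G1} have thus become conclusions: the shape of the
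body, the spherical symmetry of the exterior, its staticity, and the form of
$g_{00}$. No step uses a weak field, so the derivation is exact to the extent
that the interior is trusted. The expectation of \cite{G1} that this approach
cannot produce the Kerr metric is confirmed for every interior of the form
(A1).

Some limits remain. Stationarity is still assumed, since without it or a field
equation the exterior could be changed at will away from $\Sigma$. The static
and axially symmetric theorems of \cite{Mars,NV} also allow matter to flow
across the boundary, which we do not. That case, for a general stationary
non-vacuum region, is left open, as is the case of a rotating or anisotropic
interior.

\begin{thebibliography}{99}
\bibitem{Gruber} R.~P.~Gruber, R.~H.~Price, S.~M.~Matthews, W.~R.~Cordwell and
L.~F.~Wagner, ``The impossibility of a simple derivation of the Schwarzschild
metric'', Am. J. Phys. \textbf{56}, 265 (1988).
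\bibitem{Kassner} K.~Kassner, ``Dust ball physics and the Schwarzschild
metric'', arXiv:1610.04507.
\bibitem{G1} E.~I.~Guendelman, A.~P.~Banik, G.~Granit, T.~Ygael and
C.~Rohrhofer, ``Schwarzschild and Friedmann Lema\^itre Robertson Walker
metrics from Newtonian Gravitational collapse'', arXiv:1501.06762.
\bibitem{G2} E.~I.~Guendelman, A.~Rabinowitz and A.~P.~Banik,
arXiv:1708.05739.
\bibitem{Lue} A.~Lue, R.~Scoccimarro and G.~Starkman, ``Differentiating
between modified gravity and dark energy'', Phys. Rev. D \textbf{69}, 044005
(2004), astro-ph/0307034.
\bibitem{LMYZ} J.~Lewandowski, Y.~Ma, J.~Yang and C.~Zhang, ``Quantum
Oppenheimer--Snyder and Swiss cheese models'', Phys. Rev. Lett. \textbf{130},
101501 (2023).
\bibitem{KLLS} H.~Khodabakhshi, Z.-C.~Li, H.~Lu and F.~Shojai, ``Matter maps
to geometry in gravitational collapse'', arXiv:2605.08807.
\bibitem{Sadeghi} A.~Sadeghi, ``Gravitational collapse into a general static
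spherically symmetric black hole'', arXiv:2612.14859.
\bibitem{ES} A.~Einstein and E.~G.~Straus, Rev. Mod. Phys. \textbf{17}, 120
(1945).
\bibitem{OS} J.~R.~Oppenheimer and H.~Snyder, Phys. Rev. \textbf{56}, 455
(1939).
\bibitem{Mars} M.~Mars, ``On the uniqueness of the Einstein--Straus model'',
Class. Quantum Grav. \textbf{18}, 3645 (2001).
\bibitem{NV} B.~C.~Nolan and R.~Vera, ``Axially symmetric equilibrium regions
of Friedmann--Lema\^itre--Robertson--Walker universes'', Class. Quantum Grav.
\textbf{22}, 4031 (2005), gr-qc/0505093.
\bibitem{MMV} M.~Mars, F.~C.~Mena and R.~Vera, ``Review on exact and
perturbative deformations of the Einstein--Straus model: uniqueness and
rigidity results'', arXiv:1307.4371.
\bibitem{Israel} W.~Israel, Nuovo Cimento B \textbf{44}, 1 (1966).
\bibitem{MM} W.~H.~McCrea and E.~A.~Milne, Quart. J. Math. \textbf{5}, 73
(1934).
\bibitem{Moncrief} V.~Moncrief, J. Math. Phys. \textbf{16}, 493 (1975).
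\bibitem{BC} R.~Beig and P.~T.~Chru\'sciel, ``Killing initial data'', Class.
Quantum Grav. \textbf{14}, A83 (1997).
\bibitem{BV} M.~Barriola and A.~Vilenkin, Phys. Rev. Lett. \textbf{63}, 341
(1989).
\end{thebibliography}

\end{document}
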